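\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Disj}{\mbox{\sc Disj}}
\newcommand{\Int}{\mbox{\sc Int}}
\newcommand{\vc}{\operatorname{VC\mbox{-}dim}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{rem}{Remark}

\title{Disjointness and Vapnik--Chervonenkis Dimension:\\ Rows and Columns Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that Alice and Bob each hold a member of a known family of subsets of $\{1,\dots,n\}$ whose VC dimension is at most $d$. Then $O(d\log(2n/d))$ bits are enough to find the intersection of their sets. Bhattacharya, Chakraborty, Ghosh, Mishra and Paraashar proved matching randomized lower bounds for finding the intersection and for deciding disjointness with one message. For deciding disjointness interactively their bound falls short by a factor $\log\log(n/d)$, and they conjectured that this factor can be removed.

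We prove all three bounds, and the conjecture, for every $d\ge 2$ with a single construction. The points are the intersecting entries of a small disjointness matrix, taken in $d-1$ copies. Alice holds a row of each copy and Bob holds a column. The analysis consists of one identity and one use of the pigeonhole principle, together with the classical linear lower bound for unrestricted disjointness. We also recover the geometric theorems of these authors, and we show that for $d=1$ disjointness has constant randomized cost.
\end{abstract}

\section{Introduction}

Communication complexity~\cite{Yao79} measures how much two players must say to each other to evaluate a function of their inputs. The Vapnik--Chervonenkis dimension~\cite{VC71} measures how rich a family of sets is. This paper concerns how far the second quantity controls the first when the inputs are sets and the question is whether they meet.

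A family $\cS$ \emph{shatters} a set $Y$ if every subset of $Y$ equals $Y\cap A$ for some $A\in\cS$. The \emph{VC dimension} $\vc(\cS)$ is the maximum size of a shattered set.

We write $D(f)$ for the deterministic communication complexity of $f$, and $R(f)$ for its randomized complexity with public coins and error at most $1/3$. The versions in which Alice sends a single message are $D^{\to}(f)$ and $R^{\to}(f)$. Only Bob is required to know the output. In the problems $\Disj_{\cS}$ and $\Int_{\cS}$, Alice receives $A\in\cS$ and Bob receives $B\in\cS$. The first asks whether $A\cap B=\emptyset$, and the second asks for the set $A\cap B$. Of the eight resulting complexities, $R(\Disj_{\cS})$ is the smallest and $D^{\to}(\Int_{\cS})$ is the largest. When $\cS$ consists of all subsets of an $N$-element set, we write $\Disj_N$.

Kalyanasundaram and Schnitger~\cite{KS92} proved that $R(\Disj_N)=\Omega(N)$; see also~\cite{Raz92,BJKS04}. The sets of size at most $d$ form a family of VC dimension $d$ on which randomness helps: $O(d)$ bits decide disjointness~\cite{HW07} and even find the intersection~\cite{BCKWY14}, whatever the size of the universe. Bhattacharya, Chakraborty, Ghosh, Mishra and Paraashar~\cite{BCGMP} asked whether small VC dimension always brings such a saving. They answered in the negative by studying two geometric problems.

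\begin{problem}[{\sc Discrete Line Disj} and {\sc Int}]\label{prob:line}
Fix a set $G\subset\Z^2$ of $n$ points. Each player receives $d$ lines, and holds the set of points of $G$ that these lines cover. Denote the family of all such sets by $\cL$. The problems are $\Disj_{\cL}$ and $\Int_{\cL}$.
\end{problem}

\begin{problem}[{\sc Discrete Interval Disj}]\label{prob:interval}
Fix a set $X\subset\Z$ of $n$ points. Each player receives $d$ intervals, and holds the set of points of $X$ that these intervals cover. Denote the family of all such sets by $\cI$. The problem is $\Disj_{\cI}$.
\end{problem}

The main theorem of~\cite{BCGMP} (Theorem~6 in the arXiv version) states that there are families $\cS\subseteq 2^{[n]}$ with $\vc(\cS)\le d$ satisfying, respectively,
\begin{equation}\label{eq:old}
R^{\to}(\Disj_{\cS})=\Omega\Big(d\log\frac nd\Big),\quad
R(\Disj_{\cS})=\Omega\Big(\frac{d\log(n/d)}{\log\log(n/d)}\Big),\quad
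R(\Int_{\cS})=\Omega\Big(d\log\frac nd\Big).
\end{equation}
The proof there uses two constructions and three reductions. The first bound comes from intervals and augmented indexing~\cite{MNSW98}. The second comes from lines in integer grids. It encodes sets as products of primes and invokes the lower bound of Jayram, Kumar and Sivakumar~\cite{JKS03} for an OR of disjointness instances. The third comes from a problem in which the players must learn each other's lines. The primes are responsible for the $\log\log$ factor, and Conjecture~1 of~\cite{BCGMP} asserts that some other family avoids this loss.

We prove the following results. The first two contain the geometric theorems of~\cite{BCGMP}, with the $\log\log$ factor removed from the bound for lines.

\begin{theo}\label{thm:interval}
Let $1\le d\le n$ and $X=[n]$. Then $D(\Disj_{\cI})$, $D^{\to}(\Disj_{\cI})$ and $R^{\to}(\Disj_{\cI})$ are all $\Theta\big(d\log\frac{2n}{d}\big)$.
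\end{theo}

\begin{theo}\label{thm:line}
Let $1\le d\le n$. There is a set $G\subset\Z^2$ of $n$ points for which $D$, $D^{\to}$, $R$ and $R^{\to}$ of both $\Disj_{\cL}$ and $\Int_{\cL}$ are all $\Theta\big(d\log\frac{2n}{d}\big)$.
\end{theo}

Our main result gives the three bounds in~\eqref{eq:old} and the conjecture at once.

\begin{theo}[Main theorem]\label{thm:main}
Let $2\le d\le n$. There is a family $\cS\subseteq 2^{[n]}$ with $\vc(\cS)\le d$ and
\[
R(\Disj_{\cS})=\Omega\Big(d\log\frac{2n}{d}\Big).
\]
Consequently, $R^{\to}(\Disj_{\cS})$ and $R(\Int_{\cS})$ obey the same lower bound.
\end{theo}

The bounds~\eqref{eq:old} are stated in~\cite{BCGMP} for $d\ge1$, but the families constructed there have even VC dimension. Theorem~\ref{thm:one} treats the remaining case $d=1$, in which the third bound is true and the first two are false. Thus we prove every case of~\eqref{eq:old} that holds. Table~\ref{tab} compares the results.

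\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & $R(\Disj_{\cS})$ & $R^{\to}(\Disj_{\cS})$ & $R(\Int_{\cS})$\\
\hline\hline
Bhattacharya et al.~\cite{BCGMP} & $\Omega\big(d\frac{\log(n/d)}{\log\log(n/d)}\big)$ & $\Omega(d\log\frac nd)$ & $\Omega(d\log\frac nd)$\\
\hline
This paper, $d\ge2$ & $\Theta(d\log\frac{2n}d)$ & $\Theta(d\log\frac{2n}d)$ & $\Theta(d\log\frac{2n}d)$\\
\hline
This paper, $d=1$ & $O(1)$ & $O(1)$ & $\Theta(\log 2n)$\\
\hline
\end{tabular}
\caption{The worst case over families $\cS\subseteq2^{[n]}$ of VC dimension at most $d$.}
\label{tab}
\end{table}

The idea is that a row and a column of a matrix share exactly one entry. If we keep only the entries at which a function takes a given value, then testing whether a row meets a column evaluates the function. The rows and columns have VC dimension at most $2$, however hard the function is. Section~\ref{sec:twoway} carries this out, and its proof of Theorem~\ref{thm:main} uses nothing from the other sections.

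Two parts of the construction have precedents. Reducing a function to disjointness through a cover by rectangles is a standard device that goes back to Babai, Frankl and Simon~\cite{BFS86}. We use the cover in which each entry is its own rectangle. Cutting a disjointness instance into blocks of about $\log(n/d)$ coordinates is also the plan in~\cite{BCGMP}. It was used earlier by Braverman, Kol, Moran and Saxena~\cite{BKMS19}, who proved an $\Omega(d\log(n/d))$ bound for a different problem, disjointness of convex hulls in $\mathbb{R}^d$. Our observation is that the entry-by-entry cover, applied within each block, keeps the VC dimension small. We know of no earlier proof of the conjecture.

\subsection*{Notations}

We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$, and all implied constants are absolute. We use $\log(2n/d)$ so that the bounds remain meaningful up to $d=n$; it is within a factor $2$ of $\log(n/d)$ when $n\ge2d$. The upper bounds in Theorems~\ref{thm:interval} and~\ref{thm:line} and in Table~\ref{tab} for $d\geq 2$ follow by counting, which is done in Appendix~\ref{app}.

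\section{One way communication complexity (Theorem~\ref{thm:interval})}\label{sec:oneway}

This section is needed only for the statement about intervals. The randomized bound is the augmented indexing argument of~\cite{BCGMP,MNSW98}, shortened by giving Bob a single point.

\subsection{The hard instance}

Let $k=\lfloor\log(n/d+1)\rfloor\ge1$ and $m=2^k-1$. Then $dm\le n$ and $\log(2n/d)<k+2\le3k$, so it is enough to prove lower bounds of $\Omega(dk)$. Cut a string $x\in\{0,1\}^{dk}$ into $d$ binary numbers $a_1,\dots,a_d\in\{0,\dots,m\}$, each written with its most significant bit first, and put
\[
P_x=\{(i-1)m+r \,:\, i\in[d],\ 1\le r\le a_i\}.
\]
These $2^{dk}$ sets are distinct. Both $P_x$ and $[dm]\setminus P_x$ belong to $\cI$, and so does every singleton.

\subsection{The lower bounds}

The disjoint pairs $(P_x,[dm]\setminus P_x)$ form a fooling set, because for $x\ne x'$ one of $P_x\setminus P_{x'}$ and $P_{x'}\setminus P_x$ is nonempty. Hence $D^{\to}(\Disj_{\cI})\ge D(\Disj_{\cI})\ge dk$.

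Now take a randomized one-way protocol of cost $C$ with public coins $\rho$. Let $x$ be uniformly random, and let $M$ be Alice's message on input $P_x$. Suppose that Bob is told $x_1,\dots,x_{j-1}$, and that $x_j$ is a bit of $a_i$. He forms the $k$-bit number $r\in[m]$ that copies the earlier bits of $a_i$, has a $1$ in the place of $x_j$, and has zeros afterwards. Then
\[
x_j=1\iff a_i\ge r\iff (i-1)m+r\in P_x .
\]
Running the protocol on this singleton, he recovers $x_j$ with error at most $1/3$. By Fano's inequality, the entropy $H(x_j\mid x_1,\dots,x_{j-1},M,\rho)$ is at most the binary entropy of $1/3$, which is less than $0.92$. The chain rule gives
\[
dk=H(x\mid\rho)\le H(M\mid\rho)+H(x\mid M,\rho)\le C+0.92\,dk .
\]
Thus $C\ge0.08\,dk$. \qed

\section{Two way communication complexity (Theorems~\ref{thm:line} and~\ref{thm:main})}\label{sec:twoway}

We use one outside result.

\begin{pro}[Kalyanasundaram and Schnitger~\cite{KS92}]\label{pro:ks}
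There is a constant $c>0$ such that $R(\Disj_N)\ge cN$ for all $N\ge1$.
\end{pro}

\begin{rem}
Any proof of~\eqref{eq:old} must use or reprove Proposition~\ref{pro:ks}, since the second bound in~\eqref{eq:old} implies it when $d=\lfloor n/8\rfloor$. The result of~\cite{JKS03} invoked in~\cite{BCGMP} is a strengthening of this proposition. Applied directly to the subsets of $[d]$, the proposition gives only $\Omega(d)$. The factor $\log(2n/d)$ comes from the construction below.
\end{rem}

\subsection{The hard instance}\label{sec:instance}

Let $1\le t\le n$, and let $k$ be the largest integer with $t(4^k-3^k)\le n$. Then $k\ge1$ and $n<t\,4^{k+1}$, so
\begin{equation}\label{eq:k}
\log(2n/t)<2k+3\le5k .
\end{equation}

\paragraph{The ground set $U$.} Put
\[
U=\{(i,a,b)\,:\, i\in[t],\ a,b\subseteq[k],\ a\cap b\ne\emptyset\}.
\]
Exactly $3^k$ pairs $(a,b)$ are disjoint, so $|U|=t(4^k-3^k)\le n$. We picture $(i,a,b)$ as the entry in row $a$ and column $b$ of the $i$th matrix.

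\paragraph{The family $\cT$.} For tuples $x=(x_1,\dots,x_t)$ and $y=(y_1,\dots,y_t)$ of subsets of $[k]$, put
\[
A_x=\{(i,a,b)\in U: a=x_i\},\qquad B_y=\{(i,a,b)\in U: b=y_i\}.
\]
Let $\cT$ consist of all the sets $A_x$ and $B_y$. By definition,
\begin{equation}\label{eq:key}
A_x\cap B_y=\{(i,x_i,y_i)\,:\, i\in[t],\ x_i\cap y_i\ne\emptyset\}.
\end{equation}

\begin{cl}\label{cl:vc}
$\vc(\cT)\le t+1$.
\end{cl}

\begin{proof}
Let $Y$ be shattered, with $|Y|>t$. Some member of $\cT$ contains $Y$, and by symmetry we may take it to be $A_x$. Two distinct points $p,q\in Y$ have the same first coordinate. As both lie in $A_x$, they also have the same second coordinate, so every $A_{x'}$ contains both or neither. The subset $Y\setminus\{p\}$ must therefore be cut out by some $B_y$. Then $Y\setminus\{p\}\subseteq A_x\cap B_y$, which has at most $t$ points by~\eqref{eq:key}. Hence $|Y|\le t+1$.
\end{proof}

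\begin{cl}\label{cl:hard}
$R(\Disj_{\cT})\ge\frac c5\,t\log(2n/t)$.
\end{cl}

\begin{proof}
Given subsets of $[t]\times[k]$, Alice and Bob cut them into their $t$ slices, obtaining tuples $x$ and $y$. By~\eqref{eq:key}, the given subsets are disjoint exactly when $A_x$ and $B_y$ are. So $R(\Disj_{\cT})\ge R(\Disj_{tk})\ge ctk$, and~\eqref{eq:k} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $t=d-1\ge d/2$, identify $U$ with a subset of $[n]$, and let $\cS=\cT$. Claim~\ref{cl:vc} gives $\vc(\cS)\le d$, and Claim~\ref{cl:hard} gives $R(\Disj_{\cS})\ge\frac c{10}\,d\log(2n/d)$. \qed

\subsection{Proof of Theorem~\ref{thm:line}}\label{sec:lines}

Take $t=d$. Choose distinct integers $u_{i,b}$ and $v_{i,a}$ for $i\in[d]$ and $a,b\subseteq[k]$, and draw $(i,a,b)\in U$ at the point $(u_{i,b},v_{i,a})$. Complete this drawing to a set $G$ of $n$ points by adding points whose coordinates are all new and distinct. The $d$ horizontal lines at heights $v_{i,x_i}$ cut out $A_x$, and the $d$ vertical lines at abscissae $u_{i,y_i}$ cut out $B_y$. Thus $\cT\subseteq\cL$, and Claim~\ref{cl:hard} gives all eight lower bounds, whichever integers were chosen. Appendix~\ref{app} chooses them so that the upper bounds hold too. \qed

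\section{Conclusion and Discussion}

For every $d\ge2$, some family of VC dimension at most $d$ admits no protocol for disjointness that is substantially better than having Alice name her set. Neither randomness nor interaction helps. We finish by showing that the threshold $d=2$ is exact.

\begin{theo}\label{thm:one}
Every family $\cS\subseteq2^{[n]}$ with $\vc(\cS)\le1$ has $R^{\to}(\Disj_{\cS})\le8$. On the other hand, some such family has $R(\Int_{\cS})=\Omega(\log2n)$.
\end{theo}

\begin{proof}
Fix $P\in\cS$. For members $A,B$ not contained in $P$, write $A\sim B$ if they share a point outside $P$. This relation is reflexive and symmetric. To see that it is transitive, let $u\in(A\cap B)\setminus P$ and $v\in(B\cap C)\setminus P$. If $A\not\sim C$, then $u\notin C$ and $v\notin A$, so $P,A,C,B$ shatter the two-element set $\{u,v\}$, a contradiction.

Deciding whether $A$ and $B$ meet outside $P$ is therefore an equality test, and the standard protocol~\cite{KN97} applies. The public coins give each equivalence class an independent uniform $3$-bit label. Alice sends one bit saying whether $A\subseteq P$ and, if not, the label of her class. Bob answers yes if neither set is contained in $P$ and the labels agree. This costs at most $4$ bits and errs with probability at most $1/8$.

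If $\Disj_{\cS}$ is constant, there is nothing to prove. Otherwise fix disjoint $P,Q\in\cS$. Every point lies outside $P$ or outside $Q$, so running the test for both decides disjointness with $8$ bits and error at most $1/4$.

For the second statement take the chain $\cS=\{\emptyset,[1],\dots,[n]\}$, which has VC dimension $1$. If Bob holds $[n]$, he must output Alice's set. Once the coins are fixed, a protocol of cost $C$ leaves him at most $2^C$ possible outputs. Averaging over Alice's $n+1$ inputs gives $2^C\ge\frac23(n+1)$.
\end{proof}

\appendix

\section{Upper bounds, and Problems~\ref{prob:line} and~\ref{prob:interval}}\label{app}

Alice can name her set, so all eight complexities of a family $\cS$ are at most $\lceil\log|\cS|\rceil$. We use the estimate $\binom{N}{\le s}:=\sum_{j\le s}\binom Nj\le(eN/s)^s$ for $1\le s\le N$. If $\cS\subseteq 2^{[n]}$ has VC dimension at most $d$, the Sauer--Shelah lemma~\cite{Sau72,She72,VC71} states that $|\cS|\le\binom n{\le d}$, which gives the bound $O(d\log(2n/d))$. For the two geometric families we show directly that there are at most $\binom{3n}{\le2d}\le(3en/2d)^{2d}$ members, which gives the same bound.

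\paragraph{Collections of $d$ intervals.} A set $A\in\cI$ is determined by the positions $j\in[n]$ for which exactly one of $j-1$ and $j$ lies in $A$. There are at most $2d$ such positions.

\paragraph{Collections of $d$ lines.} Regard the integers chosen in Section~\ref{sec:lines}, including the coordinates of the added points, as indeterminates. Three points with distinct abscissae and distinct ordinates involve six different indeterminates, so the determinant that tests their collinearity is a nonzero polynomial. Multiply all these determinants and all differences of two distinct indeterminates. The product is a nonzero polynomial, so we can choose integer values at which it does not vanish.

With this choice, a line that is neither horizontal nor vertical contains at most two points of $G$. Call a nonempty subset of $G$ a \emph{piece} if it is a single point or is cut out by an axis-parallel line. There are at most $3n$ pieces, and each member of $\cL$ is a union of at most $2d$ of them. Hence $|\cL|\le\binom{3n}{\le2d}$.

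\begin{thebibliography}{99}

\bibitem{BFS86} L.~Babai, P.~Frankl and J.~Simon. Complexity classes in communication complexity theory. In \emph{FOCS}, 1986.

\bibitem{BJKS04} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem{BCGMP} A.~Bhattacharya, S.~Chakraborty, A.~Ghosh, G.~Mishra and M.~Paraashar. Disjointness through the lens of Vapnik--Chervonenkis dimension: sparsity and beyond. arXiv:2006.13712, 2020. Also in \emph{APPROX/RANDOM}, 2020, and \emph{Computational Complexity}, 31:9, 2022.

\bibitem{BKMS19} M.~Braverman, G.~Kol, S.~Moran and R.~R.~Saxena. Convex set disjointness, distributed learning of halfspaces, and LP feasibility. arXiv:1909.03547, 2019.

\bibitem{BCKWY14} J.~Brody, A.~Chakrabarti, R.~Kondapally, D.~P.~Woodruff and G.~Yaroslavtsev. Beyond set disjointness: the communication complexity of finding the intersection. In \emph{PODC}, 2014.

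\bibitem{HW07} J.~H{\aa}stad and A.~Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing}, 3, 2007.

\bibitem{JKS03} T.~S.~Jayram, R.~Kumar and D.~Sivakumar. Two applications of information complexity. In \emph{STOC}, 2003.

\bibitem{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4), 1992.

\bibitem{KN97} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{MNSW98} P.~B.~Miltersen, N.~Nisan, S.~Safra and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1), 1998.

\bibitem{Raz92} A.~A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.

\bibitem{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13(1), 1972.

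\bibitem{She72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41(1), 1972.

\bibitem{VC71} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.

\bibitem{Yao79} A.~C.-C.~Yao. Some complexity questions related to distributive computing. In \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
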